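\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bVec}{\mathbf{Vec}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Xsing}{X^{\mathrm{sing}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
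\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title[A metric transfer principle for varieties of tensors]{A metric transfer principle for real and complex varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set-theoretic equations and the singular locus of a $\bVec$-variety of tensors are determined in a single dimension. We prove that the same holds for its metric geometry, over the real as well as the complex numbers. Every tensor has a model of bounded dimension in which the norms of all polynomial expressions of bounded order are correct up to a factor $1+\eps$, and this remains true through any fixed number of quantifiers over further tensors.

It follows that the {\L}ojasiewicz exponent of any functorial system of equations stabilises, and that the {\L}ojasiewicz inequality holds with this optimal exponent and a constant independent of the dimension. We also obtain a dimension-free gradient inequality. Finally, we bound the curvature of a $\bVec$-variety by a power of the inverse distance to its singular locus, uniformly in the dimension.
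\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

When a variety of tensors depends functorially on a vector space $V$, much of its algebraic structure can be read off from a single $V$. This is true of its set-theoretic equations \cite{Draisma} and, by a theorem of Chiu, Danelon and Draisma, of its singular locus \cite{CDD}. For real or complex tensors that are known only approximately, one needs more. How close to the variety is a tensor that almost satisfies the equations? How sharply does the variety bend near its singularities? We show that the answers to such questions are also independent of $V$. The model case is classical.

\begin{xmp}\label{xmp:matrices}
Let $p$ be an $n\times n$-matrix with singular values $\sigma_1\ge\sigma_2\ge\cdots$. Its Frobenius distance $\delta$ to the matrices of rank at most $r$ satisfies $\delta^2=\sum_{i>r}\sigma_i^2$. The squared norm of the vector of $(r+1)\times(r+1)$-minors of $p$ is the $(r+1)$-st elementary symmetric function of the $\sigma_i^2$, which is at least $\delta^{2r+2}/(r+1)!$. So the equations control the distance, with an exponent and a constant that do not involve $n$.
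\end{xmp}

Let $\FF$ be $\RR$ or $\CC$, and let $V,W$ denote finite-dimensional inner product spaces over $\FF$. We realise every polynomial functor $P$ inside a finite direct sum of tensor powers, so that $P(V)$ carries the Frobenius norm. A \emph{polynomial transformation} $F:P\to P'$ is a family of polynomial maps $P(V)\to P'(V)$ that commutes with all linear maps $V\to W$. The zero sets of polynomial transformations are the sets of $\FF$-points of the closed $\bVec$-subvarieties of $P$. Examples are the tensors of bounded slice rank, and the Zariski closures of the tensors of bounded rank or partition rank and of the forms of bounded strength.

For $s,t\ge0$ we write $s\approx_\eps t$ if $s\le(1+\eps)t$ and $t\le(1+\eps)s$.

\begin{dfn}\label{dfn:game}
Fix $\eps>0$, an integer $d\ge 1$ and a polynomial functor $Q$. For any polynomial functor $P$ and any $p\in P(V)$, $q\in P(W)$ we define $p\sim_k q$ by induction on $k$.
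\begin{itemize}
\item $p\sim_0q$ means that $\|F(p)\|\approx_\eps\|F(q)\|$ for every polynomial transformation $F$ from $P$ to a polynomial functor of degree at most $d$.
\item $p\sim_{k+1}q$ means that for every $y\in Q(V)$ there is a $z\in Q(W)$ with $(p,y)\sim_k(q,z)$, and for every $z\in Q(W)$ there is a $y\in Q(V)$ with $(p,y)\sim_k(q,z)$.
\end{itemize}
\end{dfn}

\begin{thm}[Main Theorem]\label{thm:main}
For all $P,Q,d,k,\eps$ there exists an $m$ with the following properties. Let $V,W$ have dimension at least $m$ and let $p\in P(V)$.
\begin{enumerate}
\item There exists a $q\in P(W)$ with $p\sim_kq$.
\item If $\iota:V\to W$ is an isometric embedding, then $p\sim_kP(\iota)p$.
\end{enumerate}
\end{thm}

For $W=\FF^m$ we think of $q$ as a model of $p$ in bounded dimension. All errors in the theorem are relative: equations are preserved exactly, and small quantities are preserved up to a factor $1+\eps$ however small they are. This is what makes the theorem applicable near singularities. With $k=1$ it transfers the distance to a $\bVec$-variety. With larger $k$ it transfers quantities defined by nested suprema and infima, such as the local exponents below.

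\subsection{{\L}ojasiewicz inequalities}

Suppose that $P$ is \emph{pure}, i.e., $P(0)=0$. Let $F:P\to P'$ be a nonzero polynomial transformation with $F(0)=0$, and let $X(V)$ be its zero set. For $x\in X(V)$, the \emph{local {\L}ojasiewicz exponent} $a(x)$ is the least $a>0$ such that $\dist(y,X(V))^a=O(\|F(y)\|)$ as $y\to x$. For general equations of bounded degree, such exponents can grow exponentially with the number of variables: the system $x_1^2,\ x_1-x_2^2,\ \ldots,\ x_{n-1}-x_n^2$ has exponent $2^n$ at the origin. For functorial equations, both the exponent and the constant stay bounded.

\begin{thm}\label{thm:loj}
There exist an integer $m$, a rational number $a>0$ and constants $C>0$, $\theta<1$, depending only on $F$, such that the following hold.
\begin{enumerate}
\item For every $V$ and every $p\in P(V)$ with $\|p\|\le1$,
\[ \dist(p,X(V))^a\le C\,\|F(p)\|. \]
On no $V$ of dimension at least $m$ does such an inequality hold with a smaller exponent.
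\item The numbers $a(x)$, where $\dim(V)\ge m$ and $x\in X(V)$, form a finite set of rational numbers. They are unchanged when $x$ is pushed forward along an injective linear map $V\to W$.
\item The function $f=\|F\|^2$ satisfies $f(p)^\theta\le C\,\|\nabla f(p)\|$ for every $V$ and every $p\in P(V)$ with $\|p\|\le1$.
\end{enumerate}
\end{thm}

For instance, suppose that real forms of fixed degrees and bounded norms satisfy a fixed system of homogeneous algebraic identities up to an error $\delta$. Then they lie within $O(\delta^{1/a})$ of real forms that satisfy it exactly, whatever the number of variables.

\subsection{Geometry away from $\Xsing$}

Now let $X$ be a nonempty closed $\bVec$-subvariety of a pure polynomial functor $P$. By \cite{CDD}, $X$ has a singular locus $\Xsing$, which is again a closed $\bVec$-subvariety. Moreover, $X$ is the zero set of a polynomial transformation $F$ that defines a reduced scheme away from $\Xsing$; see Section~\ref{ssec:equations}. Set
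\[ s(p)=\min\{1,\dist(p,\Xsing(V))\}. \]
The distance to $\Xsing$ controls how well-conditioned $X$ is, uniformly in $V$.

\begin{thm}\label{thm:sing}
There exist $b,C>0$ such that for every $V$, every $p\in P(V)$ and all $x,x'\in X(V)$, each of norm at most $1$ and with $x\notin\Xsing(V)$:
\begin{enumerate}
\item $s(p)^b\,\dist(p,X(V))\le C\,\|F(p)\|$;
\item $s(x)^b\,\dist(x'-x,\,T_xX(V))\le C\,\|x'-x\|^2$;
\item if $C\dist(p,X(V))<s(p)^b$, then $p$ has a unique nearest point in $X(V)$.
\end{enumerate}
\end{thm}

\subsection{Relation to the existing literature}

The known uniformity theorems for $\bVec$-varieties include topological Noetherianity \cite{Draisma}, Chevalley's theorem \cite{BDES}, the uniform description of limits \cite{BDESlimits}, and the results on singular loci in \cite{CDD,CDS}. These are algebraic statements and give no control on norms. Effective {\L}ojasiewicz inequalities such as \cite{JKS} apply to arbitrary equations, and depend on the number of variables. The present paper does not address the questions on ideal generation and on resolution of singularities raised in \cite{CDD}.

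On the analytic side, there are dimension-free compactness and regularity theorems for tensors in Hilbert spaces \cite{RS} and for Gaussian polynomials \cite{Kane,HMP,Assaad,Jones}. The Hilbert space limit in Section~\ref{ssec:Hilbert}, and its decomposition into tensors with small flattenings, are a version of ideas from these works. Such limits approximate a tensor up to an additive error, so they do not preserve equations or detect how fast a quantity tends to zero. Dimension reduction with relative error is known for tensor rank and related formats \cite{SWZ}, where it is done by linear maps. In our generality, linear maps do not suffice over $\RR$; see Example~\ref{xmp:nolinear}.

Our proof follows Erman, Sam and Snowden \cite{ESS}, who showed that a graded ultraproduct of polynomial rings is a polynomial ring. We work with ultraproducts of tensor algebras, and prove a statement of this kind for their \emph{bounded} elements, relative to a subalgebra (Lemmas~\ref{lm:free} and~\ref{lm:regularise}). Maps between Hilbert space limits can then be lifted to exact homomorphisms, and a back-and-forth argument in the style of Ehrenfeucht and Fra\"iss\'e finishes the proof. The regularisation procedure is that of \cite{AH}, with norms added. Lemma~\ref{lm:taylor} is the computation behind the embedding theorem of \cite{Draisma}. Lemma~\ref{lm:detect} is a metric form of the bounds on strength in \cite{BDE}, and Lemma~\ref{lm:free} is close to the universality theorem of \cite{BDDE}. The induction in Lemma~\ref{lm:efficient} resembles the fragmentation technique of \cite{Karam}.

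\subsection{Notation}
\begin{itemize}
\item $[d]=\{1,\ldots,d\}$, and $S_d$ is the symmetric group, which acts on $V^{\otimes d}$ by isometries;
\item $T^d$ is the functor $V\mapsto V^{\otimes d}$, and elements of $T^d(V)$ have \emph{order} $d$;
\item for $B\subseteq[d]$, $V^{\otimes B}$ is the tensor product of the factors with index in $B$;
\item $X(V)$ denotes the set of $\FF$-points of the value at $V$ of a $\bVec$-variety $X$;
\item $C$ denotes a positive real constant that is independent of $V$ and may change from line to line.
\end{itemize}

\section{Background}

\subsection{Polynomial functors with norms}

We refer to \cite[Section~2]{CDD} for polynomial functors and $\bVec$-varieties. Each polynomial functor $P$ is given as a direct summand of some $T^{d_1}\oplus\cdots\oplus T^{d_s}$ with all $d_i\le\deg(P)$, and with all $d_i\ge1$ if $P$ is pure. So $p\in P(V)$ is a tuple of tensors $p_1,\ldots,p_s$, its \emph{entries}, and $\|p\|^2=\sum_i\|p_i\|^2$. By Schur--Weyl duality, if $F$ is a polynomial transformation, then every entry of $F(p)$ is a fixed linear combination of tensors
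\begin{equation}\label{eq:monomial}
\sigma(p_{i_1}\otimes\cdots\otimes p_{i_l}),\qquad l\ge0,\ \sigma\text{ a permutation}.
\end{equation}
The subspace $P(V)$ is itself cut out by linear equations of this form.

For each partition $\lambda$ of $d\ge1$ fix a primitive idempotent $e_\lambda\in\QQ[S_d]$ of type $\lambda$, and realise the Schur functor as $\bS_\lambda=e_\lambda T^d$. Fix also a decomposition $1=\sum_jb_ja_j$ in $\QQ[S_d]$ with $a_j\in e_{\lambda_j}\QQ[S_d]$. We call the $a_jf\in\bS_{\lambda_j}(V)$ the \emph{components} of $f\in V^{\otimes d}$.

A \emph{product} is a tensor $\sigma(a\otimes b)$ in which $a$ and $b$ have positive order. The \emph{partition rank} $\prk(f)$ is the least number of products with sum $f$. It is infinite for nonzero tensors of order one.

\begin{rmk}\label{rmk:enlarge}
Let $V\subseteq V'$, with orthogonal projection $\pi$. Then $P(V)\subseteq P(V')$ isometrically, with orthogonal projection $P(\pi)$, and polynomial transformations commute with these maps. Hence for $p\in P(V)$ the quantities $\|F(p)\|$ and $\dist(p,F^{-1}(0))$ do not change when $V$ is replaced by $V'$. The same holds for the gradient of $\|F\|^2$ at $p$, and for the distance from an element of $P(V)$ to $\ker dF(p)$. In proving the inequalities of Theorems~\ref{thm:loj} and~\ref{thm:sing} we may therefore assume that $\dim(V)$ is large.
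\end{rmk}

\subsection{Equations}\label{ssec:equations}

For a polynomial $h=\sum_\beta c_\beta\psi^\beta$ in orthonormal coordinates on an inner product space, set $\|h\|^2=\sum_\beta\beta!\,|c_\beta|^2$. On forms of degree $e$ this norm is $\sqrt{e!}$ times the Frobenius norm of the associated symmetric tensor. Let $\psi$ have independent standard \emph{complex} Gaussian coordinates, and let $\nabla^dh$ be the tensor of $d$-th partial derivatives. For $h,h'$ of degree at most $D$ we have
\begin{equation}\label{eq:fock}
\EE|h(\psi)|^2=\|h\|^2,\qquad \EE\|\nabla^dh(\psi)\|^2\le D^d\|h\|^2,\qquad \|hh'\|\le C\|h\|\,\|h'\|,
\end{equation}
where $C$ depends only on $D$. The first two hold because monomials are orthogonal, and the third because symmetrisation does not increase Frobenius norms.

Fix $U=\FF^u$. For $g\in\FF[P(U)]$ and $p\in P(V)$ let $g_p$ be the polynomial $\psi\mapsto g(P(\psi)p)$ on $\Hom(V,U)$. Its homogeneous parts lie in tensor powers of $V\otimes U^*$. Scaled by the factors $\sqrt{e!}$, they form a polynomial transformation $F_g$ with
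\[ \|F_g(p)\|=\|g_p\|. \]
The coordinates of $F_g$ on $P(V)$ span the same space as the functions $g\circ P(\psi)$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{CDD}}]\label{thm:CDD}
Let $X$ be a closed $\bVec$-subvariety of $P$. There is a unique closed $\bVec$-subvariety $\Xsing$ of $X$ whose value at $V$ is the singular locus of $X(V)$ when $\dim(V)\gg0$, and its value contains that singular locus for every $V$. Moreover, there is a $U$ such that, for every $V$, the functions $g\circ P(\psi)$, with $g$ in the ideal of $X$ at $U$ and $\psi\in\Hom(V,U)$, cut out $X(V)$ as a set and define a scheme that is reduced at all nonsingular points.
\end{thm}

The transformation $F$ in Theorem~\ref{thm:sing} is the tuple of the $F_g$, where $g$ runs through finitely many generators of that ideal. Thus $X(V)=F^{-1}(0)$, and $T_xX(V)=\ker dF(x)$ for $x\in X(V)\setminus\Xsing(V)$.

\subsection{Semialgebraic functions}\label{ssec:semialg}

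We use two facts from real algebraic geometry \cite{BCR}. The first is the curve selection lemma: a point in the closure of a semialgebraic set is the value at $0$ of a real-analytic arc that lies in the set for small $t>0$. The second is that a positive semialgebraic function on an interval $(0,t_0)$ is asymptotic to $ct^a$ as $t\to0$, with $c>0$ and $a\in\QQ$. In a semialgebraic family only finitely many $a$ occur, since $a$ is a slope of the Newton polygon of an equation of bounded degree.

\section{Proof of the main theorem}

\subsection{Partition rank with control on norms}

We start with three finite-dimensional lemmas. The first removes cancellation from a decomposition, at the cost of making it longer.

\begin{lm}\label{lm:efficient}
For all $d,r$ there are $r',C$ such that every $f\in V^{\otimes d}$ with $\prk(f)\le r$ is a sum of $r'$ products, each of norm at most $C\|f\|$.
\end{lm}

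\begin{proof}
For nonempty $B\subseteq\{2,\ldots,d\}$, a \emph{$B$-product} is a tensor $a\otimes b$ with $a\in V^{\otimes[d]\setminus B}$ and $b\in V^{\otimes B}$. Every product has this form. Let $\cB$ be an upward-closed family of such sets $B$. We prove the lemma for sums $f$ of $r$ products with sets in $\cB$, by induction on $|\cB|$. The case $\cB=\emptyset$ is trivial.

Take $B\in\cB$ minimal. Let $b_1,\ldots,b_s$, with $s\le r$, be an orthonormal basis of the span of the factors $b$ in the terms with set $B$; we may assume $s\geq 1$. Fix an orthonormal basis of $V$. For a multi-index $\alpha$ on $B$, write $b(\alpha)$ for the corresponding coordinate of $b$, and $f_\alpha\in V^{\otimes[d]\setminus B}$ for the corresponding slice of $f$. Given $\alpha_1,\ldots,\alpha_s$, put $M=(b_j(\alpha_i))_{i,j}$, let $M_{ij}$ be its cofactors, and put $\Delta_j=\sum_iM_{ij}f_{\alpha_i}$. Summing over all $(\alpha_1,\ldots,\alpha_s)$, the Cauchy--Binet formula and the Cauchy--Schwarz inequality give
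\[ \sum|\det M|^2=s!,\qquad \sum\sum_j\|\Delta_j\|^2\le s^2\,s!\,\|f\|^2. \]
So we can choose the $\alpha_i$ with $\det M\ne0$ and such that the tensors $a_j=\Delta_j/\det M$ satisfy $\sum_j\|a_j\|^2\le s^2\|f\|^2$.

Let $\pi$ be the projection of $V^{\otimes B}$ onto the span of the $b_j$ that preserves the coordinates $\alpha_1,\ldots,\alpha_s$. By Cramer's rule, $(\id\otimes\pi)f=\sum_ja_j\otimes b_j$. This is a sum of $s$ products of norm at most $s\|f\|$, and $f'=f-(\id\otimes\pi)f$ has norm at most $(1+s)\|f\|$.

The terms of $f$ with set $B$ contribute nothing to $f'$. Consider a term $t$ with set $B'\ne B$. By minimality, $B'\not\subseteq B$. The tensor $(\id\otimes\pi)t$ is a sum of $s$ tensors $t_{\alpha_i}\otimes c_i$ with $c_i\in V^{\otimes B}$. Each $t_{\alpha_i}$ has a factor in $V^{\otimes B'\setminus B}$, so these are $(B\cup B')$-products. Hence $f'$ is a sum of at most $r(s+1)$ products with sets in the upward-closed family $\cB\setminus\{B\}$, and the induction hypothesis applies.
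\end{proof}

\begin{lm}\label{lm:taylor}
Let $P=\bigoplus_{i=1}^s\bS_{\lambda_i}$ with $1\le|\lambda_i|\le d$. Fix $U$, an integer $D$, a partition $\lambda$ of $d$ and $w\in\bS_\lambda(U)$. If $\lambda_i=\lambda$, let $\partial_i$ be the derivative on $P(U)$ in the direction $w$ in the $i$-th summand. There are $r,C$ such that, for all $g\in\FF[P(U)]$ of degree at most $D$, all $p\in P(V)$ and all $\psi\in\Hom(V,U)$, the tensor
\[ \sum_{i:\,\lambda_i=\lambda}(\partial_ig)_p(\psi)\,p_i \]
lies within $C\|\nabla^dg_p(\psi)\|$ of a tensor of partition rank at most $r$.
\end{lm}

\begin{proof}
Write $P(\psi+\delta)p=x_0+\cdots+x_d$ with $x_j$ homogeneous of degree $j$ in $\delta\in\Hom(V,U)$. The $i$-th entry of $x_d$ is $\delta^{\otimes d}p_i$ if $|\lambda_i|=d$, and zero otherwise. Taking the part of degree $d$ in $\delta$ of $g(x_0+\cdots+x_d)$ gives
\begin{equation}\label{eq:taylor}
\tfrac1{d!}\nabla^dg_p(\psi)=dg(x_0)\,x_d+R
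\end{equation}
in $S^d(V\otimes U^*)\subseteq V^{\otimes d}\otimes(U^*)^{\otimes d}$. Here $R$ is a polynomial in the coordinates of $x_1,\ldots,x_{d-1}$ without constant or linear terms. So $R$ is a sum of boundedly many products of two forms of positive degree in $\delta$. As a tuple of tensors in $V^{\otimes d}$, it therefore has entries of bounded partition rank.

By Cauchy's formula, the map
\[ \bigoplus_{|\mu|=d}\bS_\mu(V)\otimes\bS_\mu(U)^*\to S^d(V\otimes U^*),\qquad v\otimes\ell\mapsto(\delta\mapsto\ell(\delta^{\otimes d}v)) \]
is an isomorphism. Let $\kappa$ be its inverse, followed by the projection to the summand $\mu=\lambda$ and the pairing with $w$. Then $\kappa(dg(x_0)x_d)$ is the tensor in the lemma. Since $\kappa$ is linear and natural in $V$, it acts on entries by fixed elements of $\FF[S_d]$. So it increases norms and partition ranks by at most a bounded factor. Now apply $\kappa$ to \eqref{eq:taylor}.
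\end{proof}

The third lemma says that proximity to tensors of small partition rank can be read off from norms of polynomial transformations, with only a constant loss.

\begin{lm}\label{lm:detect}
Let $\lambda$ be a partition of $d\ge2$ and let $r\ge0$. There are $r',C$ and finitely many pairs $(A_j,B_j)$ of polynomial transformations defined on $\bS_\lambda$ such that for all $p\in\bS_\lambda(V)$:
\begin{enumerate}
\item if $\rho$ is the distance from $p$ to $\{f\in V^{\otimes d}:\prk(f)\le r\}$, then for some $j$ we have $B_j(p)\ne0$ and $\|A_j(p)\|\le C\rho\,\|B_j(p)\|$;
\item if $B_j(p)\ne0$, then there is an $f$ with $\prk(f)\le r'$ and $\|p-f\|\le C\|A_j(p)\|/\|B_j(p)\|$.
\end{enumerate}
\end{lm}

\begin{proof}
The tensors $e_\lambda f$ with $f\in(\CC^u)^{\otimes d}$ and $\prk(f)\le r$ are parameterised over $\QQ$ by $O(u^{d-1})$ parameters, whereas $\dim\bS_\lambda(\CC^u)$ grows like $u^d$. So for some $u$ there is a nonconstant polynomial $g$ on $\bS_\lambda(\CC^u)$, with rational coefficients, that vanishes on all of them. As our pairs we take all $(F_h,F_{\partial h/\partial t})$, where $h=\partial^\beta g$ is an iterated partial derivative of $g$ and $t$ is a coordinate with respect to a rational basis.

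For (1), put $N_l=\max_{|\beta|=l}\|(\partial^\beta g)_p\|$. Then $N_{\deg g}>0$. If $x=e_\lambda f$ with $\prk(f)\le r$, then $\|x-p\|\le C\|f-p\|$, and Taylor's formula gives
\[ 0=g_x=\sum_\beta\frac1{\beta!}(\partial^\beta g)_p\prod_t(t_{x-p})^{\beta_t}. \]
By \eqref{eq:fock} it follows that $N_0\le C\sum_{l\ge1}\rho^lN_l$. If $\rho>0$, choose $l\ge1$ that maximises $\rho^lN_l$. If $\rho=0$, then $N_0=0$, and we choose the least $l$ with $N_l>0$. In both cases $N_l>0$ and $N_{l-1}\le C\rho N_l$. Write a derivative that attains $N_l$ as $\partial h/\partial t$, with $h$ a derivative of order $l-1$. This gives the required pair.

For (2), let $h'=\partial h/\partial t$ and suppose that $h'_p\ne0$. Then $h'_p(\psi)\ne0$ almost surely. By \eqref{eq:fock} there is a complex $\psi$ with
\[ h'_p(\psi)\ne0\quad\text{and}\quad\frac{\|\nabla^dh_p(\psi)\|}{|h'_p(\psi)|}\le C\,\frac{\|h_p\|}{\|h'_p\|}. \]
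Apply Lemma~\ref{lm:taylor} over $\CC$ to $h$, and divide by $h'_p(\psi)$. If $\FF=\RR$, replace the resulting $f$ by its real part, which at most doubles its partition rank.
\end{proof}

Applying the case $\rho=0$ to components, we recover the known fact that a limit of tensors of partition rank at most $r$ has partition rank bounded in terms of $d$ and $r$.

\subsection{Ultraproducts}

Fix a nonprincipal ultrafilter on the positive integers; ``almost all $n$'' refers to it. Let $K$ be the ultrapower of $\FF$. For a sequence $(V_n)$ with $\dim(V_n)\to\infty$, let $\cT_d$ be the ultraproduct of the spaces $V_n^{\otimes d}$, and let $\cT=\bigoplus_{d\ge0}\cT_d$. This carries a tensor product, permutation actions and a $K$-valued inner product. We write $\cT'$ for the same object built from a second such sequence $(W_n)$. All elements that we consider are homogeneous.

We write $a\lesssim b$ if $a\le Cb$ for some real $C$. An element $f$ is \emph{bounded} if $\|f\|\lesssim1$, and \emph{infinitesimal} if $\|f\|\le\eps$ for all real $\eps>0$. We will use \emph{countable saturation}: a countable system of equations and inequalities in countably many unknowns has a solution in the ultraproduct as soon as each finite subsystem does.

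A \emph{subalgebra} $\cS\subseteq\cT$ is a graded $K$-subspace that contains $\cT_0=K$ and is closed under tensor products and permutations. A \emph{homomorphism} $\phi:\cS\to\cT'$ is a graded $K$-linear map that preserves $1$ and these operations. It is \emph{isometric} if $\|\phi f\|\approx_\eps\|f\|$ for all $f$ and all real $\eps>0$. By \eqref{eq:monomial}, homomorphisms commute with polynomial transformations.

Let $\cS^\dec$ consist of the finite sums of products with both factors in $\cS$. The elements of $\cT^\dec$ are called \emph{decomposable}; they are represented by sequences of bounded partition rank. A family of elements $y_i\in e_{\lambda_i}\cT_{|\lambda_i|}$ is \emph{independent modulo} a subspace if, for each $\lambda$, the $y_i$ with $\lambda_i=\lambda$ are $K$-linearly independent modulo that subspace.

\begin{lm}\label{lm:free}
If $(y_i)$ is independent modulo $\cT^\dec$, then for any $y_i'\in e_{\lambda_i}\cT'_{|\lambda_i|}$ there is a homomorphism $y_i\mapsto y_i'$ on the subalgebra generated by the $y_i$.
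\end{lm}

\begin{proof}
We may assume that the family $y$ is finite. Let $P=\bigoplus_i\bS_{\lambda_i}$. It suffices to show that $\sum_jc_jF_j(y)\ne0$ whenever the $F_j:P\to T^e$ are linearly independent polynomial transformations and the $c_j\in K$ are not all zero.

Suppose that such a sum vanishes. For $U$ large, some coordinate $g\in K[P(U)]$ of $\sum_jc_jF_j$ is nonzero, and it satisfies $g_y(\psi)=0$ for all $\psi$ in the ultraproduct of the $\Hom(V_n,U)$. Choose a nonzero $g$ of least degree with this property; it is not constant. Let $d$ be the largest $|\lambda_i|$ such that $g$ involves the $i$-th summand, and discard the summands of larger order. Choose $i$ with $|\lambda_i|=d$ and a direction $w$ such that $\partial_ig\ne0$. By minimality, $(\partial_ig)_y(\psi)\ne0$ for some $\psi$. Since $\nabla^dg_y=0$, Lemma~\ref{lm:taylor} yields a nontrivial linear combination of the $y_l$ with $\lambda_l=\lambda_i$ that is decomposable, a contradiction.
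\end{proof}

\subsection{The Hilbert space limit}\label{ssec:Hilbert}

The bounded elements of $\cT_d$, modulo the infinitesimal ones, form a Hilbert space $H_d$ over $\FF$. We write $\bar f$ for the class of $f$. The sum $H=\bigoplus_dH_d$ inherits the tensor product and the permutations. Call $g\in H_d$, with $d\ge1$, \emph{primitive} if it is orthogonal to all products, and let $\Pi_d$ be the space of primitive elements. We write $H',\Pi'$ for the analogous objects for $\cT'$.

For a proper nonempty $B\subset[d]$, let $G$ be the matrix obtained by flattening a representative of $g$ along $B$. Then $g$ is primitive if and only if $\|G\|_{\mathrm{op}}$ is infinitesimal for every $B$. Now
\[ \|G\|_{\mathrm{op}}^4\le\operatorname{tr}((GG^*)^2)\le\|G\|_{\mathrm{op}}^2\|G\|^2. \]
So, if $\tau_B$ exchanges the factors in $B$ between the two copies of $g$, then
\begin{equation}\label{eq:primitive}
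g\text{ is primitive}\iff\la\tau_B(g\otimes g),g\otimes g\ra=0\text{ for all proper nonempty }B.
\end{equation}

A \emph{monomial} in $H_d$ is obtained from a set partition of $[d]$ by placing a primitive element on each block. For closed $S_d$-stable subspaces $\Sigma_d\subseteq\Pi_d$, let $H(\Sigma)$ be the closed subalgebra that they generate. Closures are taken in each order separately.

\begin{lm}\label{lm:hilbert}
\begin{enumerate}
\item $H(\Pi)=H$.
\item Equivariant linear isometries $\Sigma_d\to\Pi'_d$ extend uniquely to a norm-preserving homomorphism $H(\Sigma)\to H'$.
\item If $\Sigma_d\subseteq\Sigma^+_d\subseteq\Pi_d$ are closed, stable and separable, then every equivariant linear isometry $\Sigma_d\to\Pi'_d$ extends to one on $\Sigma^+_d$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows by induction on $d$ from the definition of $\Pi_d$.

For (2) we show that monomials on different set partitions are orthogonal. After swapping the two if necessary, some block $B$ of the first meets a block $A$ of the second without being contained in it. The first monomial is $g\otimes c$ with $g$ primitive on $B$. Its flattening along $A$ is the tensor product of the flattening of $g$ along $A\cap B$ with a flattening of $c$, so it has infinitesimal operator norm. The flattening of the second monomial along $A$ has rank at most one. So they are orthogonal. Thus $H(\Sigma)_d$ is the orthogonal sum, over the set partitions of $[d]$, of the Hilbert tensor products $\bigotimes_B\Sigma_{|B|}$, and (2) follows.

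For (3), choose $l=l_n\to\infty$ with $dl^2\le\dim(W_n)$, and orthonormal vectors $w_{ijk}\in W_n$ for $i,j\le l$ and $k\le d$. Let $E_n$ be the span of the $l$ tensors $\sum_jw_{ij1}\otimes\cdots\otimes w_{ijd}$. Every proper flattening of a unit vector in $E_n$ has operator norm at most $l^{-1/2}$. The spaces $\sigma E_n$, for $\sigma\in S_d$, are mutually orthogonal, so $e_\lambda$ acts on $E_n$ as a fixed nonzero multiple of an isometry. Hence bounded sequences in the spaces $e_\lambda E_n$ give primitive elements. As $\dim(E_n)\to\infty$, saturation shows that $e_\lambda\Pi'_d$ contains a nonzero vector orthogonal to any given separable subspace. Such a vector generates an irreducible representation of type $\lambda$. Now write the orthogonal complement of $\Sigma_d$ in $\Sigma_d^+$ as a countable orthogonal sum of irreducible representations, and embed these one after another.
\end{proof}

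\subsection{Full subalgebras}

\begin{dfn}
A subalgebra $\cS\subseteq\cT$ of countable dimension over $K$ is \emph{full} if:
\begin{enumerate}
\item[(F1)] for all $f\in\cS_d$ and $D\in\cT^\dec_d$ there is a $D_0\in\cS^\dec_d$ with $\|f-D_0\|\lesssim\|f-D\|$;
\item[(F2)] the classes of the bounded elements of $\cS$ form a dense subset of $H(\Sigma)$ for some $\Sigma$.
\end{enumerate}
\end{dfn}

For example, $K$ is full. Any subalgebra of countable dimension has an orthonormal basis over $K$, and the classes of the basis elements span the classes of all its bounded elements. In particular, $\Sigma$ in (F2) is separable. Taking $D=f$ in (F1) gives
\begin{equation}\label{eq:dec}
\cS\cap\cT^\dec=\cS^\dec.
\end{equation}

\begin{lm}\label{lm:fullexists}
Every countable subset of $\cT$ is contained in a full subalgebra.
\end{lm}

\begin{proof}
Let $\cW\subseteq\cT_d$ be a finite-dimensional subspace, where $d\ge2$; for $d\le1$ condition (F1) is trivial. We find countably many elements such that every subalgebra containing them satisfies (F1) for all $f\in\cW$.

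Write $\cW=\cW_0\oplus\cW_1$ with $\cW_0=\cW\cap\cT^\dec$, and take the factors in decompositions of a basis of $\cW_0$. Next fix $r$, and let $\delta_r$ denote the distance to the tensors of partition rank at most $r$. By the remark after Lemma~\ref{lm:detect}, $\delta_r$ is positive on $\cW_1\setminus\{0\}$. The space $\cW_1$ is an ultraproduct of subspaces of a fixed dimension $s$. On almost all of these, $\delta_r$ is continuous, absolutely homogeneous and positive away from $0$, so the set $\{\delta_r\le1\}$ is a compact neighbourhood of $0$. Choose a basis in it whose determinant has maximal absolute value. By Cramer's rule, we obtain a basis $f_1,\ldots,f_s$ of $\cW_1$ such that $\delta_r(f_i)\le1$, and such that every $f=\sum_ic_if_i$ satisfies $|c_i|\le\delta_r(f)$. Choose $D_i$ of partition rank at most $r$ with $\|f_i-D_i\|\le2$, and take their factors. Do this for every $r$.

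Now let $f=f'+f''$ with $f'\in\cW_0$ and $f''\in\cW_1$, and let $D$ be decomposable. Let $r$ bound the partition rank of $D-f'$. Then $\delta_r(f'')\le\|f-D\|$. Writing $f''=\sum_ic_if_i$, the element $D_0=f'+\sum_ic_iD_i$ satisfies $\|f-D_0\|\le2s\|f-D\|$, as required.

Given a subalgebra of countable dimension, adjoin these elements for a sequence of spaces $\cW$ that exhausts it. By Lemma~\ref{lm:hilbert}(1), the classes of its bounded elements lie in the closed subalgebra generated by countably many primitive elements; adjoin bounded representatives of those as well. Repeat this infinitely often. The union of the resulting chain is full.
\end{proof}

\begin{lm}\label{lm:fullimage}
If $\cS$ is full and $\phi:\cS\to\cT'$ is isometric, then $\phi(\cS)$ is full.
\end{lm}

\begin{proof}
The map $\phi$ induces a norm-preserving homomorphism $\bar\phi:H(\Sigma)\to H'$. By \eqref{eq:primitive}, $\bar\phi(\Sigma)$ consists of primitive elements. This gives (F2).

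For (F1), let $f\in\cS_d$ with $d\ge2$, let $D'\in\cT'_d$ be decomposable, and put $\rho=\|\phi f-D'\|$. Let $p$ be a component of $f$. Then $\phi p$ is at distance $\lesssim\rho$ from a decomposable element. By Lemma~\ref{lm:detect}(1), some pair satisfies $B_j(\phi p)\ne0$ and $\|A_j(\phi p)\|\lesssim\rho\|B_j(\phi p)\|$. Since $\phi$ is an isometric homomorphism, the same holds with $p$ in place of $\phi p$. By Lemma~\ref{lm:detect}(2), $p$ is at distance $\lesssim\rho$ from a decomposable element of $\cT$. As this holds for all components, it holds for $f$. By (F1) for $\cS$ there is a $D_0\in\cS^\dec$ with $\|f-D_0\|\lesssim\rho$, and then $\|\phi f-\phi D_0\|\lesssim\rho$.
\end{proof}

\subsection{Extending isometric homomorphisms}

For a tuple $y$ of bounded elements, let $\cS^\circ[y]$ be the set of elements obtained from the $y_i$ and the \emph{bounded} elements of $\cS$ by sums, tensor products and permutations. This includes multiplication by bounded scalars.

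\begin{lm}\label{lm:regularise}
Let $\cS$ be full and let $Z\subseteq\cT$ be a finite set of bounded elements. Then $Z\subseteq\cS^\circ[y]$ for some finite family $y$ of bounded elements that is independent modulo $\cS+\cT^\dec$.
\end{lm}

\begin{proof}
Start with the components of the elements of $Z$ of positive order. If the current family $y$ is not independent, then for some $\lambda$ there is a nontrivial relation
\[ \sum_{i:\,\lambda_i=\lambda}c_iy_i=f-D,\qquad f\in\cS,\ D\in\cT^\dec. \]
After dividing by a coefficient of largest absolute value and renumbering, $c_1=1$ and all $|c_i|\le1$. Then $f-D$ is bounded. By (F1) there is a $D_0\in\cS^\dec$ such that $f-D_0$ is bounded. Hence $D_0-D$ is bounded and decomposable. By Lemma~\ref{lm:efficient} it is a finite sum of bounded products, and after rescaling, all their factors are bounded. Since
\[ y_1=(f-D_0)+(D_0-D)-\sum_{i\ne1}c_iy_i, \]
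we can replace $y_1$ by the components of these factors without making $\cS^\circ[y]$ smaller. Each step replaces one element by finitely many of smaller order, so the process terminates.
\end{proof}

\begin{prp}\label{prp:extend}
Let $\cS\subseteq\cT$ be full and let $\cS^+\supseteq\cS$ be a subalgebra of countable dimension. Every isometric homomorphism $\phi:\cS\to\cT'$ extends to an isometric homomorphism $\cS^+\to\cT'$.
\end{prp}

\begin{proof}
Let $Z$ be a finite set of bounded elements. We first extend $\phi$ to a homomorphism $\chi$, on a subalgebra containing $Z$, that preserves inner products between elements of $Z$ up to infinitesimals.

Take $y$ as in Lemma~\ref{lm:regularise} and $\Sigma$ as in (F2). By Lemma~\ref{lm:hilbert}(1), there is a separable $\Sigma^+\supseteq\Sigma$ such that all $\bar y_i$ lie in $H(\Sigma^+)$. By \eqref{eq:primitive}, $\bar\phi$ maps $\Sigma$ into $\Pi'$. By Lemma~\ref{lm:hilbert}(3) and (2), it therefore extends to a norm-preserving homomorphism $\Theta:H(\Sigma^+)\to H'$. Choose bounded representatives $y_i'$ of the $\Theta(\bar y_i)$; after applying $e_{\lambda_i}$ we have $y_i'\in e_{\lambda_i}\cT'_{|\lambda_i|}$.

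For each $\lambda$ choose elements of $e_\lambda\cS_{|\lambda|}$ that give a basis modulo $\cS^\dec$. By induction on the order, all these elements $x$ generate $\cS$. By \eqref{eq:dec} and the choice of $y$, they form together with the $y_i$ a family that is independent modulo $\cT^\dec$. So Lemma~\ref{lm:free} gives a homomorphism $\chi$ with $x\mapsto\phi(x)$ and $y_i\mapsto y_i'$, and $\chi$ extends $\phi$. For every $z\in\cS^\circ[y]$, the element $\chi(z)$ is bounded and has class $\Theta(\bar z)$. Indeed, this holds for the $y_i$ and for the bounded elements of $\cS$, and it is preserved by sums, tensor products and permutations. As $Z\subseteq\cS^\circ[y]$ and $\Theta$ preserves inner products, $\chi$ is as required.

Now let $s_0=1,s_1,s_2,\ldots$ be a homogeneous orthonormal basis of $\cS^+$ over $K$. Impose the following countably many conditions on unknowns $s_i'\in\cT'$ of the same orders:
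\begin{itemize}
\item the equations saying that the linear map $s_i\mapsto s_i'$ is a homomorphism;
\item the equations saying that it agrees with $\phi$ on a basis of $\cS$;
\item the inequalities $|\la s_i',s_j'\ra-\la s_i,s_j\ra|\le1/l$, for all $i,j$ and all positive integers $l$.
\end{itemize}
Finitely many of them involve only a finite set $Z$ of basis elements, and are satisfied by $s_i'=\chi(s_i)$. By saturation they can all be satisfied at once. Every element of $\cS^+$ is a combination of finitely many $s_i$, and the Gram matrix of the corresponding $s_i'$ differs infinitesimally from the identity. So the resulting homomorphism is isometric.
\end{proof}

\subsection{Back and forth}

\begin{lm}\label{lm:game}
Let $\cS\subseteq\cT$ be full and let $\phi:\cS\to\cT'$ be isometric. Suppose that $p=(p_n)$, with $p_n\in P(V_n)$, has all its entries in $\cS$, and let $\phi p=(q_n)$. Then $p_n\sim_kq_n$ for almost all $n$.
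\end{lm}

\begin{proof}
Since $\phi$ preserves the linear equations defining $P$, we have $q_n\in P(W_n)$ for almost all $n$. We use induction on $k$, for all $P$ simultaneously.

Suppose that the claim fails for $k=0$. Then there are $e\le d$ and polynomial transformations $F_n:P\to T^e$ with $\|F_n(p_n)\|\not\approx_\eps\|F_n(q_n)\|$ for almost all $n$. The entries of order $0$ of $p$ and $\phi p$ agree, and the other entries give only finitely many expressions \eqref{eq:monomial} of order $e$. So $f=(F_n(p_n))$ is a $K$-linear combination of these expressions. Hence $f\in\cS$ and $\phi f=(F_n(q_n))$, which contradicts the assumption that $\phi$ is isometric.

Suppose that the claim holds for $k$ and fails for $k+1$. By Lemma~\ref{lm:fullimage}, $\phi^{-1}$ is also an isometric homomorphism on a full subalgebra. By symmetry we may therefore assume that, for almost all $n$, there is a $y_n\in Q(V_n)$ such that no $z\in Q(W_n)$ satisfies $(p_n,y_n)\sim_k(q_n,z)$. By Lemma~\ref{lm:fullexists} and Proposition~\ref{prp:extend}, $\phi$ extends isometrically to a full subalgebra that contains the entries of $y=(y_n)$. Write $\phi y=(z_n)$. The induction hypothesis gives $(p_n,y_n)\sim_k(q_n,z_n)$ for almost all $n$, a contradiction.
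\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) fails for every $m$. Then there are $V_n,W_n$ of dimension at least $n$, and $p_n\in P(V_n)$, such that no $q\in P(W_n)$ satisfies $p_n\sim_kq$. Let $\cS$ be a full subalgebra containing the entries of $(p_n)$. By Proposition~\ref{prp:extend}, applied to the full subalgebra $K$, there is an isometric homomorphism $\cS\to\cT'$. This contradicts Lemma~\ref{lm:game}. For (2) we argue in the same way, using the isometric homomorphism induced by the embeddings $\iota_n$ in a sequence of counterexamples.
\end{proof}

\section{Dimension-free {\L}ojasiewicz inequalities}

In the proofs of Theorems~\ref{thm:loj} and~\ref{thm:sing} we apply Theorem~\ref{thm:main} with $\eps=1$, $k=2$ and $Q=P$. We take $d$ at least the degree of every functor involved, and set $W=\FF^m$. Note that $\sim_{k+1}$ implies $\sim_k$, and that $\sim_k$ passes to subtuples. If $X=F^{-1}(0)$ is nonempty, then
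\begin{equation}\label{eq:dist}
p\sim_1q\quad\Longrightarrow\quad\dist(p,X(V))\approx_\eps\dist(q,X(W)).
\end{equation}
Indeed, if $(p,y)\sim_0(q,z)$, then $F(y)=0$ if and only if $F(z)=0$, and $\|p-y\|\approx_\eps\|q-z\|$.

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
Increase $m$ so that $F$ is nonzero on $P(W)$. By Remark~\ref{rmk:enlarge} we need only consider $V$ of dimension at least $m$. Then $X(V)$ is nowhere dense in $P(V)$.

We begin with (2). For $q\in X(W)$ and $\rho>0$, the function
\[ t\mapsto\min\{\|F(z)\|:\|z-q\|\le\rho,\ \dist(z,X(W))\ge t\} \]
is defined and positive for small $t>0$, and tends to $0$ with $t$. These functions form a semialgebraic family, so their exponents at $0$ lie in a finite set of positive rational numbers. The local exponent $a(q)$ is the least of these exponents as $\rho$ varies, so it lies in the same finite set.

Now let $x\in X(V)$ and choose $q\in P(W)$ with $x\sim_2q$. Then $q\in X(W)$. For every $y\in P(V)$ there is a $z\in P(W)$ with $(x,y)\sim_1(q,z)$, and conversely. For such $y,z$, by \eqref{eq:dist},
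\[ \|y-x\|\approx_1\|z-q\|,\qquad\|F(y)\|\approx_1\|F(z)\|,\qquad\dist(y,X(V))\approx_1\dist(z,X(W)). \]
Hence $a(x)=a(q)$. In the same way, Theorem~\ref{thm:main}(2) shows that $a(x)$ is preserved by isometric embeddings. It is also preserved by $\mathrm{GL}(V)$, which changes these three quantities by bounded factors. This proves (2).

For (1), let $a=a(0)$, which by (2) is the same for all $V$ of dimension at least $m$. As $P$ is pure, the maps $P(t\cdot\id)$ shrink any ball into any neighbourhood of $0$. So on each such $V$, $a$ is the least exponent for which the inequality holds on a ball about $0$, whatever its radius. In particular it holds, with some constant $C$, on the ball of radius $2$ in $P(W)$. Given $p\in P(V)$ with $\|p\|\le1$, choose $q\in P(W)$ with $p\sim_1q$. Then $\|q\|\le2$ and
\[ \dist(p,X(V))^a\le2^a\dist(q,X(W))^a\le2^aC\|F(q)\|\le2^{a+1}C\|F(p)\|. \]

For (3), define on the closed ball of radius $2$ in $P(W)$ the semialgebraic function
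\[ \nu(q)=\inf\{\|z\|:\|dF(q)z-F(q)\|\le\tfrac18\|F(q)\|\}\in[0,\infty]. \]
We claim that $\sup\{\nu(q):\|F(q)\|\le t\}$ tends to $0$ with $t$. Otherwise, compactness and curve selection give a $c>0$ and an analytic arc $q(t)$ with $F(q(0))=0$ and $\nu(q(t))\ge c$ for small $t>0$. As $\nu$ vanishes on $X(W)$, we have $F(q(t))=t^lv+O(t^{l+1})$ with $l\ge1$ and $v\ne0$. Then $z=tq'(t)/l$ satisfies $dF(q(t))z=t^lv+O(t^{l+1})$. So $\nu(q(t))=O(t)$, a contradiction. By Section~\ref{ssec:semialg} there are therefore $\eta\in(0,1]$ and $t_0>0$ such that $\nu(q)\le C\|F(q)\|^\eta$ whenever $\|F(q)\|\le2t_0$.

Let $\|p\|\le1$ and $0<\|F(p)\|\le t_0$. Choose $q$ with $p\sim_1q$, a vector $z$ that attains $\nu(q)$, and $y\in P(V)$ with $(p,y)\sim_0(q,z)$. Since $(p,y)\mapsto dF(p)y-F(p)$ is a polynomial transformation, we get
\[ \|dF(p)y-F(p)\|\le\tfrac12\|F(p)\|\quad\text{and}\quad\|y\|\le C\|F(p)\|^\eta. \]
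Thus $df(p)y=2\re\la dF(p)y,F(p)\ra\ge f(p)$, and so $f(p)^{1-\eta/2}\le C\|\nabla f(p)\|$.

Finally, suppose that $\|F(p)\|\ge t_0$. Let $y$ be the derivative of $P(t\cdot\id)p$ at $t=1$, so that $\|y\|\le\deg(P)$. The nonzero entries of $F(p)$ have positive order, and $dF(p)y$ is obtained by multiplying each by its order. Hence $df(p)y\ge2f(p)$. So $f(p)\le C\|\nabla f(p)\|$, which suffices because $f(p)\ge t_0^2$. This proves (3) with $\theta=1-\eta/2$.
\end{proof}

\section{The distance to the singular locus}

\subsection{Error bounds and curvature}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Take $m$ from Theorem~\ref{thm:main} for the functor $P\oplus P$, with $d$ large enough for $F$ and for a polynomial transformation that defines $\Xsing$. We prove (1) and (2) for elements of norm at most $2$. By Remark~\ref{rmk:enlarge} we may assume that $\dim(V)\ge m$.

First consider the closed ball of radius $4$ in $P(W)$, and on it the ratios
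\[ \frac{\dist(q,X(W))}{\|F(q)\|}\quad(q\notin X(W)),\qquad\frac{\dist(q'-q,\ker dF(q))}{\|q'-q\|^2}\quad(q\ne q'\text{ in }X(W)). \]
Near a point of $X(W)\setminus\Xsing(W)$, Theorem~\ref{thm:CDD} shows that $X(W)$ is a submanifold, cut out by some coordinates of $F$ with independent differentials. So the first ratio is bounded near such a point, and the second is bounded when $q,q'$ are both near it. By compactness, both ratios are bounded on the set where $s(q)\ge t$, for each $t\in(0,1]$. Their suprema are nonincreasing semialgebraic functions of $t$, and hence at most $Ct^{-b}$ for some $b\ge1$. This proves (1) and (2) in $P(W)$.

For $p\in P(V)$ choose $q$ with $p\sim_1q$. By \eqref{eq:dist}, applied to $X$ and to $\Xsing$, each of the three quantities in (1) changes by at most a factor $2$. This gives (1).

For (2), choose $(q,q')$ with $(x,x')\sim_1(q,q')$. Then $q,q'\in X(W)$ and $s(q)\ge s(x)/2$. There is a $z\in P(W)$ with $dF(q)z=0$ and $s(q)^b\|q'-q-z\|\le C\|q'-q\|^2$. Choose $y\in P(V)$ with $(x,x',y)\sim_0(q,q',z)$. Then $dF(x)y=0$, so $y\in T_xX(V)$, and $s(x)^b\|x'-x-y\|\le C\|x'-x\|^2$.

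For (3), let $\rho=\dist(p,X(V))$ and suppose that $\rho<s(p)/2$. Let $x,x'$ be nearest points to $p$. They have norm at most $2$, since $0\in X(V)$. Also $s(x)\ge s(p)/2>0$, so $x$ is nonsingular and $\re\la p-x,y\ra=0$ for all $y\in T_xX(V)$. From $\|p-x\|=\|p-x'\|$ and (2) we get
\[ \|x'-x\|^2=2\re\la p-x,x'-x\ra\le2\rho\,C\,(2/s(p))^b\,\|x'-x\|^2. \]
So $x=x'$ as soon as $\rho/s(p)^b$ is smaller than a fixed constant.
\end{proof}

\subsection{Examples}

We give two further applications, and then show that two features of the Main Theorem cannot be changed.

\begin{xmp}[Border decompositions]
Let $\alpha:Q\to P$ be a polynomial transformation between pure functors, such as a parameterisation of tensors of bounded rank or of forms of bounded strength. There are $b,C$ with the following property. If $p$ lies in the Euclidean closure of $\alpha(Q(V))$, $\|p\|\le1$ and $0<\delta\le1$, then some $y\in Q(V)$ satisfies
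\[ \|\alpha(y)-p\|<\delta\quad\text{and}\quad\|y\|\le C\delta^{-b}. \]
Indeed, on the ball of radius $2$ in a fixed dimension, the norm needed for accuracy $\delta$ is bounded by compactness. The best bound is semialgebraic in $\delta$, and hence polynomial in $1/\delta$. Theorem~\ref{thm:main} with $k=1$ transfers both the hypothesis and the conclusion. This is a metric counterpart, valid also over $\RR$, of the uniformity theorem for limits in \cite{BDESlimits}.
\end{xmp}

\begin{xmp}[Stable identifiability]
Let $y\in(V\oplus S^2V)^r$ list the means and covariances of a uniform mixture of $r$ real Gaussians, and let $\alpha(y)$ list its moments of orders $1,\ldots,N$. All moments together determine $y$ up to reordering. By Noetherianity \cite{Draisma}, some $N=N(r)$ therefore suffices in all dimensions. Theorem~\ref{thm:loj}(1), applied to $F(y,y')=\alpha(y)-\alpha(y')$, gives
\[ \min_{\sigma\in S_r}\|y'-\sigma y\|^a\le C\,\|\alpha(y)-\alpha(y')\|\qquad\text{for }\|(y,y')\|\le1, \]
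with $a,C$ independent of $V$, and with $a$ optimal in large dimension. Dimension-free identifiability bounds for Gaussian mixtures were obtained in \cite{LM} by methods specific to that model. The argument here applies to any model whose moments are polynomial transformations of its parameters.
\end{xmp}

\begin{xmp}[The factor $1+\eps$ is needed]
For a nonzero $m\times m$-matrix $p$, the squared norm of its vector of $2\times2$-minors is at most $\frac12(1-\frac1m)\|p\|^4$, with equality for the identity. So the identity matrix of size $n>m$ has no exact model in dimension $m$.
\end{xmp}

\begin{xmp}[Models cannot be obtained by linear maps]\label{xmp:nolinear}
Let $A=n^{-1/2}\sum_iv_i\otimes v_i$, for an orthonormal basis $(v_i)$ of $\RR^n$. Let $B\in(\RR^n)^{\otimes3}$ be a unit tensor whose inner products with all unit tensors of rank one are $O(1/n)$; by a standard net argument, a random $B$ has this property. If $\psi:\RR^n\to\RR^m$ satisfies $\|\psi^{\otimes2}A\|\le2$, then $\|\psi\|_{\mathrm{op}}^2\le2\sqrt n$, and hence $\|\psi^{\otimes3}B\|=O(m^{3/2}n^{-1/4})$. So for $n$ large, no linear map to $\RR^m$ preserves even the two norms $\|A\|$ and $\|B\|$ up to a factor $2$. In contrast with the equations in Theorem~\ref{thm:CDD}, the real models in Theorem~\ref{thm:main} cannot in general come from linear maps.
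\end{xmp}

\begin{rmk}
The proof of Theorem~\ref{thm:main} gives no explicit bound on $m$, and hence none on the exponents and constants above. It would be interesting to know whether, for fixed $P,Q,d,k$, one can take $m$ polynomial in $1/\eps$.
\end{rmk}

\end{document}
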